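\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{quest}{Question}

\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cZ}{\mathcal{Z}}

\begin{document}
\title{A Short Proof of Two-Point Concentration \\ for the Domination Number of Random Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bohman, Warnke and Zhu proved that the domination number of the binomial random graph~$G_{n,p}$ is concentrated on two values when $(\log n)^3n^{-2/3}\le p\le 1$.
We give a short, self-contained proof, which works in the slightly larger range $(\log n)^2n^{-2/3}\ll p\le 1$ and treats sparse and dense graphs together.

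The original proof rests on an adaptation of Janson's inequality.
We use an elementary induction instead: whenever two events depend on common edges, we give one of them independent copies of those edges, at the cost of a single correlation ratio.
\end{abstract}

\section{Introduction}
Several basic parameters of the binomial random graph~$G_{n,p}$ take one of two consecutive values with probability tending to one, and it is natural to ask for which edge-probabilities~$p=p(n)$ this happens.
This paper concerns the domination number.
A set~$A$ of vertices of a graph~$G$ is \emph{dominating} if each vertex outside~$A$ has a neighbor in~$A$, and the domination number~$\gamma(G)$ is the minimum size of such a set.

Two-point concentration of~$\gamma(G_{n,p})$ is due to Weber~\cite{W} for~$p=1/2$, to Wieland and Godbole~\cite{WG} for constant or very slowly decreasing~$p$, and to Glebov, Liebenau and Szab\'o~\cite{GLS} for $p\gg(\log n)^2n^{-1/2}$.
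Bohman, Warnke and Zhu~\cite[Theorem~1]{BWZ} passed the barrier at~$n^{-1/2}$ and proved it for all $p\ge(\log n)^3n^{-2/3}$.
They also showed that the exponent~$2/3$ is optimal.

We give a simpler proof of their theorem, which also saves a logarithmic factor.
Here $a\ll b$ means $a/b\to0$, and logarithms are natural.

\begin{theorem}[Two-point concentration]\label{thm:main}
Suppose that $(\log n)^2n^{-2/3}\ll p\le1$. Let $\hat r=\hat r(n,p)$ be the least integer $k\ge1$ with
$\binom nk\bigl(1-(1-p)^k\bigr)^{n-k}\ge 1/\log n$.
Then $\Pr\bigl(\gamma(G_{n,p})\in\{\hat r,\hat r+1\}\bigr)\to1$ as $n\to\infty$.
\end{theorem}

\noindent
The only probabilistic tools that the proof quotes are the inequalities of Markov and Chebyshev. Throughout we write $q:=1-p$.

\subsection{Organization of the paper}
Section~\ref{sec:compare} explains the main difficulty and compares our argument with earlier ones.
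Section~\ref{sec:key} proves the inequality that removes this difficulty, and Section~\ref{sec:proof} deduces Theorem~\ref{thm:main}.
Section~\ref{sec:conclusion} discusses the limit of the method.

\subsection{Shared edges below $p=n^{-1/2}$}\label{sec:compare}
As in~\cite{WG,GLS,BWZ}, we apply the second moment method to the number of dominating sets of size $r=\hat r+1$.
So we must bound the probability that two $r$-sets $A$ and~$B$ are both dominating.
These events are dependent even when the sets are disjoint, since an edge between $A$ and~$B$ helps each set to dominate the other.
In the range of~\cite{GLS} one may discard the requirement that $A$ and~$B$ dominate each other, because it holds with probability $1-o(1)$.
Below $p=n^{-1/2}$ its probability tends to zero, and has to be bounded to within a factor $1+o(1)$.
Bohman, Warnke and Zhu identified this obstacle and overcame it by reworking the proof of Janson's inequality~\cite{J}: they bound the logarithmic derivative of a Laplace transform using conditioning and the FKG inequality, and then integrate and optimize.

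Our proof is simpler in three respects.
\begin{itemize}
\item The Laplace transform argument is replaced by a short induction (Theorem~\ref{thm:split}). One application of the resulting inequality accounts for all the dependence between $A$ and~$B$, whatever their overlap.
\item We need no asymptotic formula for~$\hat r$, which \cite{BWZ} imports from~\cite{GLS}. Crude upper bounds on $r$ and~$q^r$ suffice, because log-convexity reduces all atypical overlaps to an estimate at one point.
\item These bounds hold uniformly up to $p=1$. Hence we need no separate treatment of $p\ge(\log n)^{-2}$, for which \cite{BWZ} relies on~\cite{WG,GLS}.
\end{itemize}
Some features of the calculation are inherited.
Defining $\hat r$ through the first moment follows~\cite{GLS}, as does cutting the overlaps at~$0.9r$ and checking the largest ones only at the endpoints of their range.
Cutting slightly above the typical overlap~$r^2/n$ follows~\cite{BWZ}, and Lemma~\ref{lem:pair} below is the estimate that \cite{BWZ} obtains from its Poisson approximation.

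\section{Key ingredient: Splitting shared elements}\label{sec:key}
The next inequality bounds the probability that a random set meets every member of a family, using only pairwise correlations.
Replacing shared random variables by independent copies, one step at a time, is a classical device; McDiarmid~\cite{M} used it to compare random graphs with random digraphs.
The observation here is that each step has a small \emph{multiplicative} cost, so the bound stays accurate for very unlikely events.

\begin{theorem}[Splitting inequality]\label{thm:split}
Let $S_1,\dots,S_m$ be nonempty subsets of a finite set~$\Omega$, such that each element lies in~$S_i$ for at most two indices~$i$.
Let $R\subseteq\Omega$ contain each element independently with probability $p\in(0,1)$, and let $\cE_i$ be the event that $R$ meets~$S_i$. Then
\begin{equation}\label{eq:split}
\Pr\Bigl(\bigcap_{i}\cE_i\Bigr)\le\prod_i\Pr(\cE_i)\cdot\prod_{i<j}\kappa_{ij},
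\qquad\text{where}\qquad
\kappa_{ij}:=\frac{\Pr(\cE_i\cap\cE_j)}{\Pr(\cE_i)\Pr(\cE_j)}.
\end{equation}
\end{theorem}

\begin{proof}
We use induction on the number of intersecting pairs of sets.
If there are none, then the events are independent and equality holds.
Otherwise we may assume that $T:=S_1\cap S_2$ is nonempty.
Enlarge $\Omega$ by a set~$T'$ of $|T|$ new elements, put $S_2':=(S_2\setminus T)\cup T'$, and let $\cE_2'$ be the event that $R$ meets~$S_2'$.
Since $T$ is disjoint from $S_3,\dots,S_m$, replacing $S_2$ by~$S_2'$ preserves the sizes of all sets and of all pairwise intersections, except that $S_1\cap S_2'=\emptyset$.
On the right of~\eqref{eq:split} it therefore changes only the factor~$\kappa_{12}$, which becomes~$1$.
Writing $\cF:=\bigcap_{i\ge3}\cE_i$, by induction it suffices to show that
\begin{equation}\label{eq:step}
\Pr(\cE_1\cap\cE_2\cap\cF)\le\kappa_{12}\,\Pr(\cE_1\cap\cE_2'\cap\cF).
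\end{equation}

Let $\cZ$ be the event that $R$ misses $S_1\triangle S_2$, and let $\alpha:=\Pr(R\text{ meets }T)$.
Reveal $R$ outside $T\cup T'$, which determines both $\cZ$ and~$\cF$.
If $R$ meets $S_1\setminus T$ or $S_2\setminus T$, then $\cE_1\cap\cE_2$ and $\cE_1\cap\cE_2'$ have the same conditional probability.
Otherwise $\cZ$ holds, and their conditional probabilities are $\alpha$ and~$\alpha^2$. Hence
\begin{align}
\Pr(\cE_1\cap\cE_2\cap\cF)-\Pr(\cE_1\cap\cE_2'\cap\cF)&=(\alpha-\alpha^2)\Pr(\cZ\cap\cF),\label{eq:withF}\\
\Pr(\cE_1\cap\cE_2)-\Pr(\cE_1\cap\cE_2')&=(\alpha-\alpha^2)\Pr(\cZ).\label{eq:withoutF}
\end{align}
The left side of~\eqref{eq:withoutF} equals $(\kappa_{12}-1)\Pr(\cE_1\cap\cE_2')$, so in particular $\kappa_{12}\ge1$.

Let $\cF_0\subseteq\cF$ be the event that $R$ meets $S_i\setminus(S_1\cup S_2)$ for every $i\ge3$.
Then $\cZ\cap\cF=\cZ\cap\cF_0$, and $\cF_0$ is independent of~$\cZ$ and of $\cE_1\cap\cE_2'$.
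So the difference~\eqref{eq:withF} equals
\[
(\alpha-\alpha^2)\Pr(\cZ)\Pr(\cF_0)
=(\kappa_{12}-1)\Pr(\cE_1\cap\cE_2'\cap\cF_0)
\le(\kappa_{12}-1)\Pr(\cE_1\cap\cE_2'\cap\cF),
\]
which proves~\eqref{eq:step}.
\end{proof}

\section{Two-point concentration: Proof of Theorem~\ref{thm:main}}\label{sec:proof}
If $p=1$ then $\gamma(G_{n,p})=\hat r=1$, so we assume that $p<1$. We also assume that $n$ is large.
The hypothesis on~$p$ says that
\[
\omega:=\frac{pn^{2/3}}{4(\log n)^2}\to\infty .
\]
Let $X_k$ count the dominating sets of size~$k$, so that $\E X_k=\binom nk(1-q^k)^{n-k}$.
Supersets of dominating sets are dominating, so Markov's inequality and the definition of~$\hat r$ give
\[
\Pr\bigl(\gamma(G_{n,p})<\hat r\bigr)\le\E X_{\hat r-1}<1/\log n\to0 .
\]
Put $r:=\hat r+1$. It remains to prove that $\Pr(X_r=0)\to0$.
We deduce this from three lemmas, whose proofs follow in Section~\ref{sec:deferred}.
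The first contains everything we need to know about~$r$.

\begin{lemma}[Crude bounds]\label{lem:crude}
We have $r\le 2(\log n)/p$ and $q^{r-1}\le 2r(\log n)/n$, and $\E X_r\to\infty$.
\end{lemma}

\noindent
In terms of~$\omega$, the first two bounds imply that
\begin{equation}\label{eq:crude}
r\le n^{2/3},\qquad pr^2\le n^{2/3}/\omega,\qquad q^{r-1}\le n^{-1/3}/\omega .
\end{equation}

For an $r$-set~$A$, let $\cD_A$ be the event that $A$ is dominating, which has probability $\tau:=(1-q^r)^{n-r}$.
For real $s\in[0,r]$ define
\begin{equation}\label{eq:kappa}
\kappa(s):=\frac{1-2q^r+q^{2r-s}}{(1-q^r)^2}=1+\frac{q^{2r}(q^{-s}-1)}{(1-q^r)^2}
\qquad\text{and}\qquad g(s):=\kappa(s)^{n-r}.
\end{equation}
For integer~$s$, this $\kappa(s)$ is the ratio~$\kappa_{ij}$ of Theorem~\ref{thm:split} for two sets of size~$r$ with $s$ common elements.
Since $q^r\le1/2$, we have
\begin{equation}\label{eq:kappabound}
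0\le\log\kappa(s)\le 4q^{2r}(q^{-s}-1).
\end{equation}

\begin{lemma}[Pair estimate]\label{lem:pair}
Any two $r$-sets $A,B\subseteq[n]$ satisfy $\Pr(\cD_A\cap\cD_B)\le e^{4/\omega^3}\,\tau^2\,g(|A\cap B|)$.
\end{lemma}

\noindent
Let $h(s):=\binom rs\binom{n-r}{r-s}\big/\binom nr$ be the proportion of ordered pairs of $r$-sets that share exactly $s$ vertices.

\begin{lemma}[Overlap sum]\label{lem:sum}
We have $\sum_{s=0}^r h(s)g(s)\le1+o(1)$.
\end{lemma}

\noindent
Since $\E X_r=\binom nr\tau$, Chebyshev's inequality and Lemmas~\ref{lem:pair} and~\ref{lem:sum} yield
\[
\Pr(X_r=0)\le\frac{\E (X_r^2)}{(\E X_r)^2}-1\le e^{4/\omega^3}\sum_{s=0}^rh(s)g(s)-1\le o(1),
\]
which proves Theorem~\ref{thm:main}. \qed

\subsection{Proofs of the three lemmas}\label{sec:deferred}

\subsubsection{Crude bounds: Proof of Lemma~\ref{lem:crude}}
For $k=\lceil(\log n)/p\rceil$ we have $1\le k<n$ and $q^k\le1/n$, so $\E X_k\ge n(1-1/n)^n\ge1$.
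Hence $r\le k+1\le2(\log n)/p\le n^{2/3}$.
Next, the definition of $\hat r=r-1$ gives
\[
1/n\le\E X_{r-1}\le n^{r-1}\exp\bigl(-q^{r-1}n/2\bigr),
\]
which rearranges to $q^{r-1}\le2r(\log n)/n$.
Finally, $(1-q^k)^{n-k}$ increases with~$k$, so
\[
\E X_r\ge\frac{n-r+1}{r}\,\E X_{r-1}\ge\frac{n^{1/3}}{2\log n},
\]
and this tends to infinity. \qed

\subsubsection{Pair estimate: Proof of Lemma~\ref{lem:pair}}
Let $s:=|A\cap B|$, let $\Omega$ be the edge set of the complete graph on~$[n]$, and let $R$ be the edge set of~$G_{n,p}$.
The event $\cD_A\cap\cD_B$ says that $R$ meets each of the $2(n-r)$ stars
\[
S_{v,A}:=\{va:a\in A\}\quad(v\notin A),\qquad\qquad S_{w,B}:=\{wb:b\in B\}\quad(w\notin B),
\]
all of size~$r$.
Stars of the same kind are disjoint, so no edge lies in three stars.
Moreover, $S_{v,A}$ and~$S_{w,B}$ intersect in only two situations:
\begin{itemize}
\item $v=w$, when they share the $s$ edges from $v$ to $A\cap B$. There are at most $n-r$ such pairs.
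\item $v\in B\setminus A$ and $w\in A\setminus B$, when they share the single edge~$vw$. There are at most $r^2$ such pairs.
\end{itemize}
Theorem~\ref{thm:split} therefore gives
\[
\Pr(\cD_A\cap\cD_B)\le\tau^2\,\kappa(s)^{n-r}\,\kappa(1)^{r^2}.
\]
By \eqref{eq:kappabound} and~\eqref{eq:crude} we have $r^2\log\kappa(1)\le4pr^2q^{2r-1}\le4/\omega^3$, as required. \qed

\subsubsection{Overlap sum: Proof of Lemma~\ref{lem:sum}}
The function $\log g$ is convex, because $\kappa(s)$ has the form $a+be^{cs}$ with $a\ge0$ and $b>0$.
Its endpoint values are given by
\[
g(0)=1\qquad\text{and}\qquad g(r)=1/\tau=\tbinom nr\big/\E X_r\le\tbinom nr .
\]
In between, \eqref{eq:kappabound} and the bounds $nq^r\le2r\log n$ and $q^r\le n^{-1/3}$ show that
\[
\log g(0.9r)\le4nq^{1.1r}\le 8r(\log n)\,n^{-1/30}=o(r).
\]
Since $\binom nr\ge(n/r)^r\ge n^{r/3}$, it follows that $g(0.9r)\le2^{0.9r}\le\binom nrn^{-0.3r}$.
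Thus each of the bounds
\begin{equation}\label{eq:chords}
g(s)\le2^s\quad\text{on }[0,0.9r],\qquad\qquad g(s)\le\tbinom nr\,n^{-3(r-s)}\quad\text{on }[0.9r,r]
\end{equation}
holds at both ends of its interval, and hence, by convexity of~$\log g$, on the whole interval.
We now sum over the integers~$s$.

\medskip\noindent
\textbf{Case 1: $s\le\omega r^2/n$.}
Here $ps\le n^{-1/3}$ by~\eqref{eq:crude}, so Bernoulli's inequality $q^s\ge1-ps$ gives $q^{-s}-1\le2n^{-1/3}$.
By \eqref{eq:kappabound} and~\eqref{eq:crude}, $\log g(s)\le8n^{2/3}q^{2r}\le8/\omega^2$.
As $\sum_sh(s)=1$, these terms contribute at most $e^{8/\omega^2}$.

\medskip\noindent
\textbf{Case 2: $\omega r^2/n<s\le0.9r$.}
A uniformly random $r$-set contains a given $s$-set with probability at most $(r/n)^s$.
So $h(s)\le\binom rs(r/n)^s\le\bigl(er^2/(sn)\bigr)^s\le(e/\omega)^s$, and \eqref{eq:chords} gives $h(s)g(s)\le(2e/\omega)^s$.

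\medskip\noindent
\textbf{Case 3: $0.9r<s<r$.}
Here we use $h(s)\le n^{2(r-s)}\big/\binom nr$, and \eqref{eq:chords} gives $h(s)g(s)\le n^{-(r-s)}$.

\medskip\noindent
The remaining term is $h(r)g(r)=1/\E X_r$. Altogether
\[
\sum_{s=0}^rh(s)g(s)\le e^{8/\omega^2}+\sum_{s\ge1}\Bigl(\frac{2e}{\omega}\Bigr)^s+\sum_{t\ge1}n^{-t}+\frac1{\E X_r}=1+o(1),
\]
since $\omega\to\infty$ and $\E X_r\to\infty$. \qed

\section{Conclusion and an open question}\label{sec:conclusion}
We end with two remarks, neither of which is needed for Theorem~\ref{thm:main}.
\begin{itemize}
\item \textbf{Isolated vertices.}
Let $Y$ count the isolated vertices of the random bipartite graph~$G_{N,N,p}$, and put $\mu:=2Nq^N$ and $\Delta:=2N^2q^{2N-1}$.
The key estimate of Bohman, Warnke and Zhu~\cite[Theorem~2]{BWZ} is $\Pr(Y=0)\le\exp\bigl(-\mu+\Delta p\log(1+\mu/(\Delta p))\bigr)$.
Applying Theorem~\ref{thm:split} to the $2N$ stars of~$K_{N,N}$ gives
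\[
\Pr(Y=0)\le(1-q^N)^{2N}\Bigl(1+\frac{pq^{2N-1}}{(1-q^N)^2}\Bigr)^{N^2}\le e^{-\mu+2\Delta p}\qquad\text{whenever }q^N\le1/2 .
\]
This removes the logarithmic factor in the Poisson regime $\Delta p\ll\mu$.

\item \textbf{The limit of the method.}
Let $M$ be the number of edges of~$G_{n,p}$. For fixed~$r$ we have $\Cov(X_r,M)=pq\,\frac{\mathrm d}{\mathrm dp}\E X_r\ge p(n-r)rq^r\,\E X_r$.
When $r\ll n$, the Cauchy--Schwarz inequality thus gives
\[
\frac{\Var X_r}{(\E X_r)^2}\ge\frac{\bigl(p(n-r)rq^r\bigr)^2}{\binom n2pq}=(2+o(1))\,pr^2q^{2r-1}.
\]
For $p=n^{-2/3+o(1)}$ and $r$ at the first moment threshold, we have $r\sim\log(np)/p$ and $q^r\sim\log^2(np)/(np)$ by~\cite[Section~2.1]{GLS}, so the right side has order $(\log n)^6/(n^2p^3)$.
Hence Chebyshev's inequality for~$X_r$ cannot improve the logarithmic factor in Theorem~\ref{thm:main}.
The anti-concentration result of~\cite{BWZ} concerns $n^{-1}\ll p\ll(\log n)^{2/3}n^{-2/3}$, so the gap noted there is narrowed but not closed.

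\begin{quest}
Is $\gamma(G_{n,p})$ concentrated on two values whenever $p\gg(\log n)^{2/3}n^{-2/3}$?
\end{quest}
\end{itemize}

\end{document}
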